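\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\scal}{\operatorname{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\dS}{d_{\Sigma}}
\newcommand{\Haus}{\mathcal{H}}

\begin{document}
\title[Cold static Kaluza--Klein black holes]{Uniqueness of cold static vacuum Kaluza--Klein black holes in $n+1$ dimensions}
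\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static vacuum black holes that are asymptotic to the product of $(3+1)$-dimensional Minkowski spacetime with a flat torus of any dimension, and in which no loop of the torus is contractible. We prove that if the horizon is connected and the temperature lies below a dimensional constant divided by the diameter of the torus, then the spacetime is the product of a Schwarzschild spacetime with the torus. We assume no spatial symmetry, no curvature bound, no closeness to a known solution, and nothing about the topology of the horizon beyond connectedness. This establishes the fixed temperature form of a conjecture by Albertini--Platt--Wiseman. It also shows that, at large mass, any other such black hole has only a small fraction of the entropy of the product solution.
\end{abstract}

\maketitle

\noindent\emph{Mathematics Subject Classification (2020)}: 83C57, 83E15, 53C24, 53C25\\
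\noindent\emph{Keywords}: Black hole uniqueness, static metrics, Kaluza--Klein theory, black strings, Ricci limit spaces.

\section{Introduction and results}\label{sec:intro}

An asymptotically flat static vacuum black hole in $3+1$ dimensions is a Schwarzschild black hole. This was shown by Israel~\cite{Is} and Robinson~\cite{Ro} for connected horizons, and by Bunting and Masood-ul-Alam~\cite{BM} in general. In higher dimensions, the proofs by Hwang~\cite{Hw} and by Gibbons, Ida, and Shiromizu~\cite{GIS} rest on the positive mass theorem, for which we refer to Brendle and Wang~\cite{BW}. Agostiniani and Mazzieri~\cite{AM} and Cederbaum, Cogo, Leandro, and dos Santos~\cite{CCLP} avoid that theorem by assuming an upper bound on the total scalar curvature of the horizon. The work~\cite{CCLP} is our starting point.

In all of these results, every spatial dimension is large. The situation that motivates higher dimensional gravity is a different one, namely that of Kaluza--Klein theory, where three dimensions are large and the others form a small torus $\T$. The basic solution is then the product of a Schwarzschild spacetime with $\T$, called the \emph{uniform black string} (or brane), and uniqueness is no longer expected to hold in general. Thin strings are unstable, as found by Gregory and Laflamme~\cite{GL}. Non-uniform strings and black holes localized on the torus have been constructed perturbatively and numerically, see~\cite{Gu,Wi} and the review~\cite{HW}. The horizons of these competing solutions are never much larger than the torus. One therefore expects that a black hole which is large compared to $\T$ cannot see the extra dimensions, and so must be exactly uniform.

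Albertini, Platt, and Wiseman~\cite[Conjecture 1]{APW} formulated this expectation as a conjecture in $4+1$ dimensions, measuring the size of the black hole by its mass. For spherically symmetric strings in a cavity, they bounded the Kaluza--Klein modes in terms of the size of the circle. Albertini and Platt~\cite{AP} then proved a local uniqueness result near the uniform string. Hollands and Yazadjiev~\cite{HY} proved a uniqueness theorem in terms of rod data under the assumption of a large torus symmetry. To our knowledge, no uniqueness theorem for Kaluza--Klein black holes has been available that assumes neither symmetry nor closeness to a known solution.

\emph{The main goal of this paper} is to prove such a theorem. We measure the size of the black hole by the inverse of its surface gravity $\kappa$, or equivalently of its temperature $\kappa/2\pi$. The terminology is made precise in Definition~\ref{def:KK}. In particular, \emph{without bubbles} means that no non-trivial loop of $\T$ is contractible in $M$.

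\begin{theorem}[Black Hole Uniqueness]\label{thm:main}
For every $k\geq1$ there is a constant $\varepsilon_k>0$ with the following property. Let $(M^{k+3},g,f)$ be a static Kaluza--Klein black hole without bubbles, with connected horizon, asymptotic torus $\T$, and surface gravity $\kappa$. If
\begin{equation}\label{eq:cold}
\kappa\,\diam\T\leq\varepsilon_k,
\end{equation}
then $(M,g)$ is isometric to the product of $\T$ with the $3$-dimensional Schwarzschild manifold of mass $m=\frac{1}{4\kappa}$, and $f$ corresponds to the Schwarzschild lapse function.
\end{theorem}

The constant $\varepsilon_k$ does not depend on the shape of the torus. The horizon area $|\Sigma|$ satisfies the Smarr formula $\kappa|\Sigma|=4\pi m|\T|$, and the uniform solution with the same mass parameter $m$ has horizon area $16\pi m^2|\T|$. Theorem~\ref{thm:main} thus has the following immediate consequence.

\begin{corollary}[Entropy gap]\label{cor:gap}
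A static Kaluza--Klein black hole without bubbles, with connected horizon $\Sigma$ and mass parameter $m$, is either uniform or satisfies
\[
\frac{|\Sigma|}{16\pi m^2|\T|}<\frac{\diam\T}{4\varepsilon_k\, m}.
\]
\end{corollary}

\begin{remark}[About the hypotheses]
Bubbles have to be excluded. The explicit solutions of Elvang and Horowitz~\cite{EH}, see also~\cite{EHO}, include a connected horizon held between two equal Kaluza--Klein bubbles. Shrinking the bubbles makes the left hand side of \eqref{eq:cold} arbitrarily small.
\end{remark}

\begin{remark}[What is not proved]\label{rem:not}
Theorem~\ref{thm:main} is the fixed temperature form of the conjecture in~\cite{APW}. We do not prove the fixed mass form in full. Corollary~\ref{cor:gap} confirms it, for connected horizons and without bubbles, among black holes whose entropy is at least a fixed fraction of the uniform value. It leaves room for heavy black holes that are hot and have very small entropy. Also, $\varepsilon_k$ comes from a compactness argument and is not explicit.
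\end{remark}

Condition \eqref{eq:cold} gives no a priori control on the mass, the curvature, or the size of the extra dimensions away from infinity. Most of the proof is devoted to obtaining such control. The first step is an upper bound on the scalar curvature of the horizon. It is not sharp, but it plays the part of the bound assumed in~\cite{AM,CCLP}, and it holds at every temperature.

\begin{theorem}[Scalar curvature of the horizon]\label{thm:scal}
Let $(M^n,g,f)$ be a static Kaluza--Klein black hole without bubbles, with connected horizon $\Sigma$. Then
\[
2\kappa^2\leq\min_\Sigma\scal_\Sigma\leq\frac{8(n-1)^3}{n-2}\,\kappa^2.
\]
\end{theorem}

The second step shows that the extra dimensions stay small wherever the redshift is bounded. We will see that the lattice $\Lambda$ defining $\T=\R^k/\Lambda$ is the deck group of the universal cover $\Mt$. We write $\ell_\gamma(p)=d(p,\gamma p)$ for the displacement of $\gamma\in\Lambda$, $\dS$ for the distance to the horizon, and $\Rm$ for the curvature tensor of the Ricci flat metric $f^2dt^2+g$.

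\begin{theorem}[Size of the extra dimensions]\label{thm:size}
For $k\geq 1$ and $b\in(0,1)$ there are constants $\varepsilon,C>0$ with the following property. If a static Kaluza--Klein black hole without bubbles satisfies $\kappa\diam\T\leq\varepsilon$, then on $\{f>b\}$
\[
\ell_\gamma\leq C|\gamma|\quad\text{for all }\gamma\in\Lambda,\qquad |\Rm|+\dS|\nabla\Rm|\leq C\,\dS^{-2}.
\]
\end{theorem}

The idea behind Theorem~\ref{thm:size} is optical. The light rays that escape from a point $p$ fill a solid angle of order at least $f(p)^{n-1}$. If an extra dimension were much longer at $p$ than at infinity, then all of these rays would have to leave $p$ almost orthogonally to it.

In the third step, we use the regularity theory of Cheeger--Naber~\cite{CN} and Jiang--Naber~\cite{JN} to extend these estimates up to the horizon, and we bound the diameter of the horizon. Finally, a maximum principle for $\ell_\gamma$ shows that the solution is exactly a product. The uniqueness theorem in $3+1$ dimensions then applies.

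\subsection*{Structure of the paper}
Section~\ref{sec:prelims} contains definitions and the results we quote. In Section~\ref{sec:rays} we study escaping light rays and construct harmonic coordinates on the torus. Theorems~\ref{thm:scal} and~\ref{thm:size} are proved in Sections~\ref{sec:scal} and~\ref{sec:size}. Section~\ref{sec:horizon} treats the region near the horizon, and Section~\ref{sec:rigidity} completes the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:discussion} we compare with earlier methods.

\section{Preliminaries}\label{sec:prelims}

\subsection{Static Kaluza--Klein black holes}
Throughout, $k\geq1$ and $n=k+3$. Let $\Lambda\subset\R^k$ be a lattice, and set
\[
\T=\R^k/\Lambda,\qquad \delta=\diam\T,\qquad V=|\T|.
\]
On $\R^3\times\T$ we use the flat metric $g_0$, coordinates $(x^i,y^\alpha)$, and $r=|x|$. The indices $a,b,c$ run over all $n$ coordinates. We write $u=O_2(r^{-\tau})$ if the coordinate derivatives of $u$ of order $j\leq2$ are $O(r^{-\tau-j})$, and we use $o_2$ in the same way. The volume of the unit ball in $\R^n$ is $\omega_n$.

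\begin{definition}[Static Kaluza--Klein black holes]\label{def:KK}
A \emph{static Kaluza--Klein black hole} is a smooth connected Riemannian manifold $(M^n,g)$ with non-empty compact boundary $\Sigma$, the \emph{horizon}, together with a smooth \emph{lapse function} $f$, such that the following hold.
\begin{enumerate}[i)]
\item We have $f=0$ on $\Sigma$, $f>0$ elsewhere, and
\begin{equation}\label{eq:static}
\nabla^2f=f\Ric,\qquad\Delta f=0.
\end{equation}
\item The complement $E$ of a compact set is diffeomorphic to $\{r>r_0\}\subset\R^3\times\T$. For some $\tau\in(\frac12,1)$ and some \emph{mass parameter} $m$, we have on $E$
\[
g=g_0+O_2(r^{-\tau}),\qquad f=1-\frac mr+o_2(r^{-1}).
\]
\end{enumerate}
It is \emph{without bubbles} if $\Lambda=\pi_1(E)\to\pi_1(M)$ is injective. \emph{In this paper, $\Sigma$ is always assumed to be connected.}
\end{definition}

The scalar curvature of $g$ vanishes by \eqref{eq:static}, and $f<1$ by the maximum principle. Since $\nabla^2f=0$ on $\Sigma$, the Hopf lemma shows that $\Sigma$ is totally geodesic and that the \emph{surface gravity} $\kappa=|\nabla f|\big|_\Sigma$ is a positive constant. Integrating $\Delta f=0$ gives the Smarr formula $\kappa|\Sigma|=4\pi mV$. In particular, $m>0$.

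The next lemma uses the simplest identity of Robinson type, compare~\cite{Ro,CCLP}.

\begin{lemma}[Gradient estimate]\label{lem:grad}
Let $W=|\nabla f|^2$ and $W_b=\max_{\{f=b\}}W$ for $b\in(0,1)$. Then
\begin{equation}\label{eq:Wb}
\min_\Sigma\scal_\Sigma\geq\frac{2(\kappa^2-W_b)}{b^2}.
\end{equation}
Moreover, $|\nabla f|\leq\kappa$ on $M$ and $\scal_\Sigma\geq2\kappa^2$.
\end{lemma}

\begin{proof}
Let $L=\Delta-f^{-1}\langle\nabla f,\nabla\,\cdot\,\rangle$. The Bochner formula and \eqref{eq:static} give $LW=2|\nabla^2f|^2$ and $Lf^2=0$. By the maximum principle on the compact set $\{f\leq b\}$, we have
\[
W+(\kappa^2-W_b)\,b^{-2}f^2\leq\kappa^2
\]
there. On the other hand, $dW=2f\Ric(\nabla f,\cdot)$ and the Gau{\ss} equation give $W=\kappa^2-\frac12\scal_\Sigma f^2+o(f^2)$ at $\Sigma$. This proves \eqref{eq:Wb}. The other claims follow because $W_b\to0$ as $b\to1$.
\end{proof}

We will use two elementary facts about lattices. Set $\Lambda_0=\{\gamma\in\Lambda:0<|\gamma|\leq3\delta\}$. Every $\gamma\in\Lambda$ is a sum of at most $|\gamma|/\delta+1$ elements of $\Lambda_0$, as one sees by following the segment from $0$ to $\gamma$. Hence, if $\Lambda$ acts by isometries, then at any point $p$
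\begin{equation}\label{eq:generate}
\ell_\gamma(p)\leq C|\gamma|\ \text{ for all }\gamma\in\Lambda_0\quad\Longrightarrow\quad\ell_\gamma(p)\leq4C|\gamma|\ \text{ for all }\gamma\in\Lambda.
\end{equation}
Also, for $s\geq2\delta$ the number of $\gamma\in\Lambda$ with $|\gamma|\leq s$ is comparable to $s^k/V$, with constants depending only on $k$.

\subsection{The Riemannian spacetime}
All our statements are scale invariant, and we normalize $\kappa=1$ unless we say otherwise. Let $N$ be the space obtained from $(\R/2\pi\mathbb Z)\times M$ by collapsing the circles over $\Sigma$, with the metric
\[
f^2dt^2+g.
\]
In Gaussian coordinates at $\Sigma$ we have $g=ds^2+g_\Sigma+O(s^2)$ and $f=s+O(s^3)$. Hence this metric is $C^{1,1}$ and Ricci flat, and it is smooth by~\cite{DK}. So $N$ is a complete Ricci flat manifold of dimension $k+4$ without boundary.

The Killing field $K=\partial_t$ generates a circle action on $N$ whose fixed point set is $\Sigma$. It satisfies
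\begin{equation}\label{eq:K}
|K|=f,\qquad|\nabla K|^2=2|\nabla f|^2\leq2,\qquad K^\flat\wedge dK^\flat=0,
\end{equation}
and $|\nabla K|^2=2$ on $\Sigma$. The map $fe^{it}\colon N\to\mathbb C$ is $1$-Lipschitz by Lemma~\ref{lem:grad}. Thus the rotation $R_\theta$ by the angle $\theta$ satisfies
\begin{equation}\label{eq:free}
|1-e^{i\theta}|\,f(p)\leq d(p,R_\theta p)\leq|\theta|\,f(p).
\end{equation}
The slice $\{t=0\}$ is a totally geodesic, distance preserving copy of $M$. We apply the same construction to the universal cover $\Mt$, whose boundary we call $\St$, and obtain a cover $\Nt$ of $N$.

The function $-\ln f$ is positive and harmonic on $\Nt\setminus\St$. The gradient estimate of Cheng and Yau~\cite{CY} and Lemma~\ref{lem:grad} give
\begin{equation}\label{eq:CY}
|\nabla f|\leq C_n\,\frac{f\,|\ln f|}{\dS},\qquad f\leq\dS.
\end{equation}
Consequently, for each $b\in(0,1)$ there is $b'=b'(n,b)>0$ such that
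\begin{equation}\label{eq:harnack}
f(p)\geq b\quad\Longrightarrow\quad f>b'\ \text{ on }B\big(p,\tfrac12\dS(p)\big).
\end{equation}

\subsection{Results from the literature}\label{sec:quoted}
We use the following three results.

\smallskip
\noindent\textbf{(A) Green's function}~\cite{LY}. The manifold $N$ has $\Ric\geq0$ and cubic volume growth. Its minimal positive Green's function $G(p,q)$ is therefore comparable to $\int_{d(p,q)}^\infty s\,ds/\Vol B(p,s)$, with constants depending only on the dimension. Write $Gh=\int G(\cdot,q)h(q)\,dq$. Then for all $h\geq0$, all superharmonic $w\geq0$, and all $s>0$,
\begin{equation}\label{eq:green}
Gh(p)\leq C\int_0^\infty s'\fint_{B(p,s')}h\;ds',\qquad s^2\fint_{B(p,s)}(-\Delta w)\leq C\,w(p).
\end{equation}
The second inequality follows from $w\geq G(-\Delta w)$ and volume doubling.

\smallskip
\noindent\textbf{(B) Non-collapsed limits}~\cite{An,CC,CN,JN}. Let $(Y_j,p_j)$ be complete Ricci flat manifolds of dimension $k+4$ with $\Vol B(p_j,1)\geq c>0$. A subsequence converges in the pointed Gromov--Hausdorff sense to a space $X$ with the following properties.
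\begin{enumerate}[i)]
\item The \emph{singular set} $\mathcal S\subset X$, consisting of the points with a non-Euclidean tangent cone, is closed and has locally finite $\Haus^k$-measure. On $X\setminus\mathcal S$ the convergence is smooth.
\item At $\Haus^k$-almost every point of $\mathcal S$, the tangent cone is unique and equals $\R^k\times\R^4/\Gamma$ for a non-trivial finite group $\Gamma\subset O(4)$ acting freely on $\mathbb S^3$.
\item Under convergence of such spaces $X$, limits of singular points are singular.
\end{enumerate}
Statement i) is local: it holds on $B(p_j,R/2)$ if the balls $B(p_j,R)$ are relatively compact and their volumes are bounded below.

\smallskip
\noindent\textbf{(C) Scalar curvature.} A closed oriented $n$-manifold that admits a map of degree one to the $n$-torus carries no metric of positive scalar curvature. For $n\leq7$, that is, for up to four extra dimensions, this is the classical theorem of Schoen and Yau~\cite{SY79}. For general $n$ see~\cite{SY22}. It is also a special case of the main theorem of~\cite{OAI}.

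\section{Escaping light rays}\label{sec:rays}

From now on, $(M,g,f)$ is a static Kaluza--Klein black hole without bubbles. The \emph{optical metric} $\hat g=f^{-2}g$ is complete on the interior of $\Mt$, because $f\leq\min\{1,\dS\}$. Its distance function is denoted by $\hat d$. For an interior point $p$ and a $\hat g$-unit vector $\theta$ at $p$, let $c_\theta$ be the corresponding unit speed $\hat g$-geodesic.

The monotonicity used below is the Bishop--Gromov inequality for the optical metric, see Wylie~\cite{Wy} and Borghini--Fogagnolo~\cite{BF}. Statement i) is a form of topological censorship, compare~\cite{CGS}.

\begin{proposition}[Escaping rays]\label{prop:rays}\
\begin{enumerate}[i)]
\item The map $\Lambda\to\pi_1(M)$ is an isomorphism.
\item If $f\geq b>0$ on the $g$-ball $B(p,s)\subset\Mt$, then $\int_{B(p,s)}f\,dV\geq\omega_n(bs)^n$.
\item For each interior point $p\in\Mt$ there is a set $\Theta_p$ of directions, of measure at least $n\omega_nf(p)^{n-1}$, such that
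\begin{equation}\label{eq:escape}
\hat d\big(\gamma p,c_\theta(s)\big)\geq s-|\gamma|\qquad\text{for all }\theta\in\Theta_p,\ s\geq0,\ \gamma\in\Lambda.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Write the $\hat g$-volume element in polar coordinates at $p$ as $d\hat V=\hat J\,ds\,d\theta$, with $\hat J=0$ from the cut locus on. Set
\[
\mathcal A=f^{n-1}\hat J,\qquad\eta(s,\theta)=\int_0^sf^2(c_\theta(s'))\,ds'\leq s.
\]
Then $f^{n-1}d\hat V=\mathcal A\,ds\,d\theta$ and $f\,dV=\mathcal A\,d\eta\,d\theta$.

The curves $s\mapsto(s,c_\theta(s))$ generate a light cone of the vacuum spacetime $-f^2dt^2+g$. On this cone, $\eta$ is an affine parameter and $\mathcal A$ is the area density. By the Raychaudhuri equation, $\mathcal A^{1/(n-1)}$ is a concave function of $\eta$ up to the cut locus. It equals $\eta/f(p)+o(\eta)$ near $p$. Hence $q=\mathcal A/\eta^{n-1}$ is non-increasing in $s$, and $q\leq f(p)^{1-n}$. Let $q_\infty(\theta)$ be its limit as $s\to\infty$.

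Since there are no bubbles, each component of the preimage of $E$ in $\Mt$ is a copy of $\{r>r_0\}\subset\R^3\times\R^k$. On such a copy, $\hat g$ tends to the Euclidean metric and $f$ tends to $1$ as $r\to\infty$. Suppose that there are at least $\iota\in\mathbb N$ components. Then for every $\sigma<1$,
\[
\iota\,\omega_n\leq\liminf_{R\to\infty}R^{-n}\int_{\hat B(p,R)\cap\{f\geq\sigma\}}f^{n-1}d\hat V
\leq\limsup_{R\to\infty}\int R^{-n}\int_0^Rq\,s^{n-1}\mathbf 1_{\{f\geq\sigma\}}\,ds\,d\theta.
\]
Let $\Theta_p$ be the set of $\theta$ for which $c_\theta$ is minimizing for all time and $\limsup_{s\to\infty}f(c_\theta(s))=1$. Applying Fatou's lemma and then letting $\sigma\to1$, we obtain
\begin{equation}\label{eq:total}
\iota\,n\omega_n\leq\int_{\Theta_p}q_\infty\,d\theta\leq|\Theta_p|\,f(p)^{1-n}\leq n\omega_nf(p)^{1-n}.
\end{equation}
Choosing $f(p)$ close to $1$ forces $\iota=1$. So the preimage of $E$ is connected, which proves i).

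Let $\theta\in\Theta_p$. As $|\partial_sf|\leq1$ and $\limsup f=1$ along $c_\theta$, we have $\eta\to\infty$. The $g$-length element of $c_\theta$ is $d\eta/f$. So in the situation of ii), the part of $c_\theta$ with $\eta<bs$ stays in $B(p,s)$. Therefore
\[
\int_{B(p,s)}f\,dV\geq\int_{\Theta_p}q_\infty\int_0^{bs}\eta^{n-1}\,d\eta\,d\theta\geq\omega_n(bs)^n.
\]

The measure bound in iii) is contained in \eqref{eq:total}. For $\theta\in\Theta_p$ choose $s_i\to\infty$ with $f(p_i)\to1$, where $p_i=c_\theta(s_i)$. Then $r(p_i)\to\infty$, and so $\limsup\hat d(p_i,\gamma p_i)\leq|\gamma|$. For $s_i\geq s$ we have
\[
\hat d(\gamma p,c_\theta(s))\geq\hat d(\gamma p,\gamma p_i)-\hat d(\gamma p_i,p_i)-(s_i-s)=s-\hat d(\gamma p_i,p_i).
\]
This gives \eqref{eq:escape}.
\end{proof}

Thus $\Lambda$ is the deck group of $\Mt\to M$ and of $\Nt\to N$. As it is abelian, each $\ell_\gamma$ descends to $N$. Next we extend the coordinates $y^\alpha$ harmonically.

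\begin{lemma}[Harmonic coordinates]\label{lem:z}
There is a $t$-independent harmonic map $z\colon\Nt\to\R^k$ with $z\circ\gamma=z+\gamma$ for all $\gamma\in\Lambda$, and with $dz=dy+O(r^{-\tau})$ on $E$. For every unit vector $e\in\R^k$, the function $z_e=\langle z,e\rangle$ satisfies $|\nabla z_e|\leq1$. In particular, $z$ is $1$-Lipschitz and $\ell_\gamma\geq|\gamma|$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on the solution. By Proposition~\ref{prop:rays}~i), there is a smooth, $t$-independent, equivariant map $z_0\colon\Nt\to\R^k$ that equals $y$ for large $r$. Its Laplacian descends to $N$ and is $O(r^{-1-\tau})$.

Take a $t$-independent partition of unity $(\chi_j)_{j\geq0}$ on $N$ such that $\chi_0$ has compact support and $\chi_j$ is supported where $r$ is comparable to $2^j$ for $j\geq1$. Set $\varphi_j=G(\chi_j\Delta z_0)$. By \eqref{eq:green},
\[
|\varphi_j|\leq C\,2^{j(1-\tau)}\min\{1,2^j/r\}.
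\]
On $\{r\leq2^j/C\}$ and on the compact part of $N$, the function $\varphi_j$ is harmonic for large $j$, and the Cheng--Yau estimate gives $|\nabla\varphi_j|\leq C2^{-j\tau}$. Elsewhere, interior estimates at scale $r$, applied with $t$ and $y$ unwrapped, give $|\nabla\varphi_j|\leq C2^{j(2-\tau)}r^{-2}$. So for a fixed $o\in N$, the series $\varphi=\sum_j(\varphi_j-\varphi_j(o))$ converges and $|\nabla\varphi|=O(r^{-\tau})$. We set $z=z_0+\varphi$.

The function $|\nabla z_e|^2$ descends to $N$ and tends to $1$ at infinity. By the Bochner formula,
\begin{equation}\label{eq:bochner}
\Delta|\nabla z_e|^2=2|\nabla^2z_e|^2.
\end{equation}
The maximum principle now gives $|\nabla z_e|\leq1$.
\end{proof}

\section{The scalar curvature of the horizon}\label{sec:scal}

For a metric $g_0+h$ on $E$ with $h=O_2(r^{-\tau})$, define the mass integral
\[
\mathfrak m_s(g_0+h)=\int_{\{r=s\}}(\partial_bh_{ab}-\partial_ah_{bb})\,\nu^a,
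\]
where the normal $\nu$ and the measure are those of $g_0$. The next lemma bounds the ADM mass by the Komar mass. In the language of~\cite{HO}, it says that the relative tension is at most that of the uniform solution.

\begin{lemma}[Mass bound]\label{lem:mass}
We have $\limsup_{s\to\infty}\mathfrak m_s(g)\leq16\pi mV$.
\end{lemma}

\begin{proof}
Let $h=g-g_0$. Denote averages over $\T$ by a bar, and set $\sigma=\bar h_{\alpha\alpha}$ and $\psi=\bar f-1$. Let $\Ric'$ be the linearized Ricci operator of $\R^3$. We linearize \eqref{eq:static} and average over $\T$. Up to errors $O(r^{-2-2\tau})$, the result on $\R^3$ is
\[
\Delta\sigma=0,\qquad\Delta\psi=0,\qquad\Ric'(\bar h_{ij})=\tfrac12\partial_i\partial_j(\sigma+2\psi).
\]
Since $\Ric'(\phi\,\delta_{ij})=-\frac12(\partial_i\partial_j\phi+\Delta\phi\,\delta_{ij})$, the tensor $v_{ij}=\bar h_{ij}+(\sigma+2\psi)\delta_{ij}$ satisfies $\Ric'(v)=O(r^{-2-2\tau})$.

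Let $\mathcal G$ be the linearized Einstein tensor of $v$. Then
\[
\int_{|x|=s}(\partial_jv_{ij}-\partial_iv_{jj})\nu^i=-2\int_{|x|=s}\mathcal G(x,\nu).
\]
Indeed, after extending $v$ to the ball, both sides equal the integral of the linearized scalar curvature over the ball. The right hand side is $O(s^{1-2\tau})$ and tends to zero. Therefore
\[
V^{-1}\mathfrak m_s(g)=\int_{|x|=s}\big(2\partial_r(\sigma+2\psi)-\partial_r\sigma\big)+o(1)=16\pi m+\int_{|x|=s}\partial_r\sigma+o(1).
\]
The last integral equals $A+O(s^{1-2\tau})$ for a constant $A$. So the mean of $\sigma$ over $\{|x|=s\}$ is $-A/(4\pi s)+O(s^{-2\tau})$.

On the other hand, write $z=y+\varphi$ on $E$. By Lemma~\ref{lem:z},
\[
k\geq\sum_\alpha|\nabla z^\alpha|^2=k-h_{\alpha\alpha}+2\partial_\alpha\varphi^\alpha+O(r^{-2\tau}).
\]
Averaging over $\T$ gives $\sigma\geq-Cr^{-2\tau}$. As $2\tau>1$, we conclude that $A\leq0$.
\end{proof}

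We now use a conformal factor of the kind introduced in~\cite{BM}, followed by a compactification as in Lohkamp~\cite{Lo}. For positive mass theorems with Kaluza--Klein ends, see~\cite{CLSZ,DS}.

\begin{proof}[Proof of Theorem~\ref{thm:scal}]
The lower bound is part of Lemma~\ref{lem:grad}. Set $a=\frac1{n-1}$ and $c_n=\frac{4(n-1)}{n-2}$, and suppose that $\scal_\Sigma>2c_n/a^2=8(n-1)^3/(n-2)$ everywhere.

Join two copies of $M$ by the product cylinder $\Sigma\times[-a,a]$, and call the coordinate on the interval $\xi$. As $\Sigma$ is totally geodesic, the resulting metric, again called $g$, is $C^{1,1}$. Define
\[
u=\frac{a+f}{1+a}\quad\text{on both copies of }M,\qquad u=\frac{a^2+\xi^2}{2a(1+a)}\quad\text{on the cylinder}.
\]
Because $\kappa=1$, this function is $C^{1,1}$. It is harmonic on the copies of $M$, and it satisfies $c_n\Delta u\leq2c_na^{-2}u<\scal_\Sigma u$ on the cylinder. So $g'=u^{4/(n-2)}g$ has non-negative scalar curvature almost everywhere. On either end we have $u=1-\frac{m}{(1+a)r}+o_2(r^{-1})$, and Lemma~\ref{lem:mass} gives
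\[
\limsup_{s\to\infty}\mathfrak m_s(g')\leq16\pi mV\Big(1-\frac{n-1}{(n-2)(1+a)}\Big)=-\frac{16\pi mV}{n(n-2)}=:-2\mu<0.
\]

Let $\chi$ be a cut-off function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For large $s$, replace $g'$ on both ends by $g_0+\chi(r/s)(g'-g_0)$. Close up each end by identifying opposite faces of $[-3s,3s]^3\times\T$. This yields a closed manifold $Y$. Its scalar curvature $\scal$ is non-negative outside the two annuli $A_s=\{s\leq r\leq2s\}$. On each annulus,
\[
\scal=O(s^{-2-\tau}),\qquad\int_{A_s}\scal=-\mathfrak m_s(g')+O(s^{1-2\tau})\geq\mu.
\]
Let $\zeta$ be a function with mean $\bar\zeta$ on $A_s$. The Poincar\'e inequality $\|\zeta-\bar\zeta\|_{L^2(A_s)}\leq Cs\|\nabla\zeta\|_{L^2(A_s)}$ gives
\[
\int_{A_s}\scal\,\zeta^2\geq\mu\bar\zeta^2-Cs^{\frac12-\tau}|\bar\zeta|\,\|\nabla\zeta\|_{L^2(A_s)}-Cs^{-\tau}\|\nabla\zeta\|^2_{L^2(A_s)}.
\]
So for large $s$, we have $\int_Y(c_n|\nabla\zeta|^2+\scal\zeta^2)>0$ for all $\zeta\neq0$. The first eigenvalue of the conformal Laplacian is therefore positive, and it stays positive when the $C^{1,1}$ metric is mollified. Hence $Y$ carries a metric of positive scalar curvature.

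By Proposition~\ref{prop:rays}~i), $\pi_1(M)$ is generated by loops in $E$, so $Y$ is orientable. The map $z_0$ from the proof of Lemma~\ref{lem:z} induces a map $Y\to\T$ that equals $y$ far out on both ends. We also map $Y$ to the $3$-torus $\R^3/6s\mathbb Z^3$, using $x$ far out on the first end and collapsing everything else to a point. The product of these two maps has degree $\pm1$. This contradicts (C).
\end{proof}

\section{The size of the extra dimensions}\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $b'$ be as in \eqref{eq:harnack}. A band $\{|\langle\theta,v\rangle|\leq\beta\}$ in $\mathbb S^{n-1}$, with $|v|=1$, has measure at most $2\beta(n-1)\omega_{n-1}$. Fix $C_0\geq2$ so large that
\begin{equation}\label{eq:C0}
2(n-1)\omega_{n-1}/C_0<n\omega_n(b')^{n-1}.
\end{equation}
Call $p$ \emph{tame} if $\ell_\gamma\leq C_0|\gamma|$ on $B(p,\dS(p)/100)$ for all $\gamma\in\Lambda_0$.

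\smallskip
\noindent\emph{Claim.} There are $\varepsilon,C>0$, depending only on $k$ and $b$, such that the following holds whenever $\delta\leq\varepsilon$. If $p$ is tame and $f(p)>b$, then $|\Rm|+\dS|\nabla\Rm|\leq C\dS^{-2}$ at $p$, and $\ell_\gamma\leq C_0|\gamma|$ on $B(p,\dS(p)/10)$ for all $\gamma\in\Lambda_0$.

\smallskip
The claim implies the theorem. By the maximum principle, $\{f>b\}\subset M$ has no bounded component, so it is connected. Its tame points form a relatively closed subset, which is open by the claim. This subset contains all points with sufficiently large $r$. So all points of $\{f>b\}$ are tame, and \eqref{eq:generate} finishes the proof.

Suppose that the claim is false. Then there is a sequence of solutions with $\delta_j\to0$, and with tame points $p_j$ satisfying $f_j(p_j)>b$, for which the conclusion fails with $C=j$. Rescale so that $\dS(p_j)=1$. Since $\dS(p_j)>b$ before rescaling, we still have $\delta_j\to0$. Proposition~\ref{prop:rays} and Lemma~\ref{lem:z} are unaffected by the rescaling.

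\smallskip
\emph{Step 1: Curvature bounds.} Consider the Ricci flat manifolds
\[
Y_j=\big(\R\times B(p_j,\tfrac12),\ f_j^2dt^2+g_j\big),\qquad B(p_j,\tfrac12)\subset\Mt_j,
\]
with base points $(0,p_j)$. On $Y_j$ we have $b'<f_j<1$. Balls of radius less than $\frac12$ about the base point are relatively compact, and by Proposition~\ref{prop:rays}~ii) they do not collapse. By (B), a subsequence converges near the base point to a limit $X$ with singular set $\mathcal S$. After normalizing $z_j(p_j)=0$, the maps $(t,z_j)$ subconverge to a Lipschitz map $\Phi\colon X\to\R^{k+1}$.

Let $(t_0,e)\in\R\times\R^k$ be small. Choose $\gamma_j\in\Lambda_j$ with $\gamma_j\to e$, and compose $\gamma_j$ with the translation of $t$ by $t_0$. By tameness and \eqref{eq:generate}, these isometries move the base point by at most $|t_0|+4C_0|\gamma_j|$. So they subconverge to an isometric embedding of the ball of radius $\frac15$ into $X$. This embedding maps singular points to singular points, and it shifts $\Phi$ by $(t_0,e)$.

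If $\mathcal S$ met the ball of radius $\frac15$, then $\Phi(\mathcal S)$ would contain an open subset of $\R^{k+1}$. This would give $\Haus^{k+1}(\mathcal S)>0$, contradicting (B). So the convergence is smooth on this ball, and the curvature estimate holds at $p_j$ with a uniform constant. The harmonic functions $f_j$, the metrics $g_j$, and the optical metrics $\hat g_j$ then also converge smoothly on $B(p_j,\frac15)$.

\smallskip
\emph{Step 2: Displacement bounds.} By Step 1, for large $j$ there must be $q_j\in B(p_j,\frac1{10})$ and $\gamma_j\in\Lambda_{j,0}$ with $\ell_{\gamma_j}(q_j)>C_0|\gamma_j|$. By tameness, every limit of the isometries $\gamma_j$ fixes the ball of radius $\frac1{100}$ pointwise. So $\gamma_j$ converges smoothly to the identity on $B(p_j,\frac16)$.

Let $\hat\ell_j=\hat d(q_j,\gamma_jq_j)$. Then $\hat\ell_j\to0$, and $\hat\ell_j>C_0|\gamma_j|$ because $f_j<1$. Let $v_j^\pm$ be the $\hat g_j$-unit vectors at $q_j$ that point to $\gamma_j^{\pm1}q_j$. The vector $d\gamma_j(v_j^-)$ points from $\gamma_jq_j$ back to $q_j$, and $d\gamma_j$ tends to the identity. Hence $v_j^++v_j^-\to0$.

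Fix a small $s_0>0$. Taylor expansion gives
\[
\hat d\big(\gamma_j^{\pm1}q_j,c_\theta(s_0)\big)=s_0-\hat\ell_j\langle\theta,v_j^\pm\rangle+O(\hat\ell_j^{\,2}),
\]
uniformly in $j$ and $\theta$. For $\theta\in\Theta_{q_j}$, comparison with \eqref{eq:escape} yields $\langle\theta,v_j^\pm\rangle\leq1/C_0+o(1)$ for both signs. So $\Theta_{q_j}$ lies in the band $\{|\langle\theta,v_j^+\rangle|\leq1/C_0+o(1)\}$. But $\Theta_{q_j}$ has measure at least $n\omega_n(b')^{n-1}$. This contradicts \eqref{eq:C0}.
\end{proof}

\section{Estimates up to the horizon}\label{sec:horizon}

In this section, $(M_j,g_j,f_j)$ is a sequence of static Kaluza--Klein black holes without bubbles, with $\kappa_j=1$ and $\delta_j\to0$. We pass to subsequences without further mention. Constants do not depend on $j$.

\subsection{A smooth limit}
Let $b=\big(8(n-1)^3/(n-2)\big)^{-1/2}$. By Theorem~\ref{thm:scal} and \eqref{eq:Wb}, there are points $p_j\in\Mt_j$ with $f_j(p_j)=b$ and $|\nabla f_j|^2(p_j)\geq\frac12$. By \eqref{eq:CY},
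\begin{equation}\label{eq:good}
b\leq\dS(p_j)\leq C.
\end{equation}
By \eqref{eq:harnack} and Proposition~\ref{prop:rays}~ii), the sequence $(\Nt_j,p_j)$ does not collapse. Let $X$ be its limit, with singular set $\mathcal S$. The $1$-Lipschitz maps $f_j$ and $z_j-z_j(p_j)$ converge to maps $f$ and $z$ on $X$. By Theorem~\ref{thm:size} and \eqref{eq:harnack},
\begin{equation}\label{eq:ballbound}
\ell_\gamma\leq C|\gamma|\quad\text{on }B(p_j,b/2)\subset\Nt_j,\quad\text{for all }\gamma\in\Lambda_j.
\end{equation}

The groups $\Lambda_j$ converge to a closed group $H$ of isometries of $X$, see~\cite{FY}. Each $h\in H$ is a limit of elements $\gamma_j\in\Lambda_j$, and $z\circ h=z+e(h)$ with $e(h)=\lim\gamma_j\in\R^k$. By \eqref{eq:ballbound} and $\delta_j\to0$, the homomorphism $e\colon H\to\R^k$ is onto.

\begin{proposition}[Regularity]\label{prop:smooth}
The singular set $\mathcal S$ is empty.
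\end{proposition}

\begin{proof}
By Theorem~\ref{thm:size}, $\mathcal S\subset\{f=0\}$. Suppose that $\mathcal S\neq\emptyset$. As $\mathcal S$ is invariant under $H$, we have $z(\mathcal S)=\R^k$, and so $\Haus^k(\mathcal S)>0$.

By (B) and~\cite[2.10.19]{Fe}, we can choose $p\in\mathcal S$ with two properties. First, the tangent cone at $p$ is $Z=\R^k\times\R^4/\Gamma$ with $\Gamma$ non-trivial. Second, there are $\lambda_i\to\infty$ such that the Hausdorff content satisfies $\Haus^k_\infty(\mathcal S\cap B(p,1/\lambda_i))\geq c\lambda_i^{-k}$ for some $c>0$.

Blow up along this sequence. The $1$-Lipschitz functions $\lambda_if$ subconverge to a function $f'$ on $Z$. The rescaled sets $\mathcal S$ subconverge to a subset of $(\R^k\times\{0\})\cap\{f'=0\}$. Hausdorff content is upper semicontinuous under this convergence. Hence $f'$ vanishes on a subset of $\R^k\times\{0\}$ of positive $\Haus^k$-measure.

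By a diagonal argument, $(Z,f')$ is also a limit of rescalings of the $(\Nt_j,f_j)$, where the distance and the lapse are multiplied by the same factor. The relations \eqref{eq:K} and \eqref{eq:free} are invariant under such rescalings. So the circle actions converge to an isometric circle action on $Z$, and by \eqref{eq:free} every orbit in $\{f'>0\}$ has minimal period $2\pi$.

On the regular part of $Z$, the fields $K_j$ converge smoothly to a Killing field $K$ that generates this action, with $|K|=f'$ and $K^\flat\wedge dK^\flat=0$. Its lift to $\R^k\times(\R^4\setminus\{0\})$ is the restriction of a Euclidean Killing field. This field is affine and vanishes on a subset of $\R^k\times\{0\}$ of positive measure, so it vanishes on all of $\R^k\times\{0\}$. It is therefore given by a matrix $A\in\mathfrak{so}(4)$ that commutes with $\Gamma$. The condition $K^\flat\wedge dK^\flat=0$ says that $A$ has rank $0$ or $2$.

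Suppose that $A=0$. Then $K_j\to0$ in $C^1$ on a ball on which the convergence is smooth. The orbit of the center of this ball shrinks to a point. Its center of mass is a fixed point of the circle action, and at such a point $|\nabla K_j|^2=2$. This is a contradiction.

Suppose that $A$ has rank $2$, and let $\Pi\subset\R^4$ be its image. The group $\Gamma$ preserves $\Pi$ and $\Pi^\perp$, and it acts on $\Pi$ by rotations. As $\Gamma$ acts freely on $\mathbb S^3$, a non-trivial element acts non-trivially on both planes. It follows that the orbit in $\R^4/\Gamma$ of a point of $\Pi\setminus\{0\}$ has strictly smaller minimal period than the orbit of a point outside $\Pi\cup\Pi^\perp$. But both minimal periods equal $2\pi$. This is again a contradiction.
\end{proof}

\subsection{The diameter of the horizon}
By Proposition~\ref{prop:smooth}, $X$ is a smooth complete manifold and the convergence is smooth. By \eqref{eq:ballbound}, each $h\in H$ moves the points of a fixed open set by at most $C|e(h)|$. So $e\colon H\to\R^k$ is an isomorphism of topological groups. Since $z\circ h=z+e(h)$, the action of $H$ is free and proper.

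Let $o_j\in\St_j$ be a point nearest to $p_j$. By \eqref{eq:good}, the $o_j$ converge to a point $o\in X$. We use the same symbol $o_j$ for the image in $N_j$.

\begin{proposition}[Diameter bound]\label{prop:diam}
For large $j$, every point of $\Sigma_j$ has intrinsic distance less than $6$ from $o_j$.
\end{proposition}

\begin{proof}
The Killing fields $K_j$ converge smoothly to a Killing field $K$ on $X$ that commutes with $H$. At $o$ it vanishes, and its derivative has rank $2$. Let $\Sigma'$ be the component of its zero set through $o$. This is a complete totally geodesic submanifold of dimension $k+2$, and it is invariant under $H$. Near $\Sigma'$, the zero sets $\St_j$ converge smoothly to $\Sigma'$, with multiplicity one. So $\scal_{\Sigma'}\geq2$ by Lemma~\ref{lem:grad}.

The quotient $B=\Sigma'/H$ is a complete surface, and $\Sigma'\to B$ is a Riemannian submersion with flat fibers. Let $e^\phi$ be the volume density of the fibers with respect to Lebesgue measure on $H=\R^k$, and let $K_B$ be the Gau{\ss} curvature of $B$. O'Neill's formula~\cite[9.37]{Be} gives $\scal_{\Sigma'}\leq2K_B-2\Delta\phi-|\nabla\phi|^2$. Thus
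\begin{equation}\label{eq:spectral}
K_B-\Delta\phi\geq1+\tfrac12|\nabla\phi|^2.
\end{equation}

We now argue as in Schoen and Yau~\cite{SY83}. Suppose that some point of $B$ has distance $R$ from the image of $o$. Minimize $\int e^\phi ds$ among curves from the image of $o$ to the sphere of radius $R$ about it. The minimizer has length $l\geq R$. For a normal variation $\zeta$ that vanishes at the endpoints, the second variation reads
\[
0\leq\int_0^le^\phi\Big((\zeta')^2-(K_B-\Delta\phi+\phi'')\zeta^2\Big)ds,
\]
where primes denote derivatives along the curve. Put $\zeta=e^{-\phi/2}\chi$, use \eqref{eq:spectral}, and integrate the term with $\phi''$ by parts. This gives
\[
0\leq\int_0^l\Big(2(\chi')^2-\chi^2-\big(\chi'-\tfrac12\phi'\chi\big)^2\Big)ds.
\]
Taking $\chi=\sin(\pi s/l)$ yields $R\leq l\leq\sqrt2\,\pi<5$. So every point of $\Sigma'$ has intrinsic distance less than $5$ from the orbit $Ho$.

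Suppose that the proposition fails. Since $\Sigma_j$ is connected, it then contains a point at intrinsic distance exactly $6$ from $o_j$. Lift a minimizing path to $\St_j$ and call its endpoint $q_j$. The points $q_j$ converge to a point of $\Sigma'$, which has intrinsic distance less than $5$ from $ho$ for some $h=\lim\gamma_j\in H$. Hence the intrinsic distance from $q_j$ to $\gamma_jo_j$ is less than $6$ for large $j$. This is a contradiction.
\end{proof}

\subsection{Global estimates}
On $N_j$, set $\rho=1+d(\cdot,o_j)$. By Proposition~\ref{prop:diam}, this is comparable to $1+\dS$.

\begin{proposition}[Uniform estimates]\label{prop:uniform}
There is a constant $C$ such that the following hold for large $j$.
\begin{enumerate}[i)]
\item $|\Rm|+\rho|\nabla\Rm|\leq C\rho^{-2}$, and the injectivity radius of $\Nt_j$ is at least $1/C$.
\item $\ell_\gamma\leq C|\gamma|$ everywhere, for all $\gamma\in\Lambda_j$.
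\item $C^{-1}V_js^3\leq\Vol_{N_j}B(o_j,s)\leq CV_js^3$ for all $s\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:diam}, the translates of the ball $B(o_j,7)\subset\Nt_j$ cover $\{\dS\leq1\}$. On this ball the geometry is uniformly bounded, by smooth convergence. Let $\gamma\in\Lambda_{j,0}$. By \eqref{eq:ballbound}, the $1$-jet of $\gamma$ at $p_j$ is within $C|\gamma|$ of that of the identity. From $\gamma\circ\exp_{p_j}=\exp_{\gamma p_j}\circ\,d\gamma$ we obtain $\ell_\gamma\leq C|\gamma|$ on $B(o_j,7)$. With \eqref{eq:generate}, this proves i) and ii) on $\{\dS\leq1\}$.

Along a geodesic normal to $\St_j$, the field $K_j$ is a Jacobi field with $K_j(0)=0$ and $|K_j'(0)|=1$. So there is a uniform $s_1\in(0,\frac12)$ such that $f_j\geq s_1/2$ on $\{\dS=s_1\}$. By the minimum principle, $f_j\geq s_1/2$ on all of $\{\dS\geq s_1\}$. Theorem~\ref{thm:size} now gives ii) and the curvature bounds everywhere. By Proposition~\ref{prop:rays}~ii), balls in $\Nt_j$ of a fixed small radius centered in $\{\dS\geq1\}$ have volume bounded below. The injectivity radius bound follows from~\cite{CGT}.

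By volume doubling on $N_j$, it suffices to prove iii) for $s$ larger than a uniform constant. Choose $q\in M_j$ with $d(q,o_j)=s$ and a lift $\tilde q\in\Mt_j$. On $B(\tilde q,s/2)\subset\Mt_j$, the lapse is bounded below and the curvature of $g_j$ is at most $Cs^{-2}$. By Proposition~\ref{prop:rays}~ii) and volume comparison, $B(\tilde q,s/4)$ and $B(\tilde q,s/2)$ both have volume comparable to $s^n$.

As $|\gamma|\leq\ell_\gamma\leq C|\gamma|$, the number of preimages in $B(\tilde q,s/2)$ of a point of $B(q,s/4)\subset M_j$ is comparable to $s^k/V_j$. So $B(q,s/4)$ has volume comparable to $V_js^3$, and so does its preimage in $N_j$. This preimage lies between the balls of $N_j$ about $q$ of radii $s/4$ and $s/4+\pi$. Volume doubling gives iii).
\end{proof}

\section{Recovering the uniform solution}\label{sec:rigidity}

On a Ricci flat manifold, the squared displacement of an isometry is subharmonic up to an error that is \emph{quadratic} in the curvature. This observation lets us pass from approximate to exact symmetry without choosing a gauge.

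\begin{lemma}[Laplacian of the displacement]\label{lem:disp}
Let $\gamma$ be an isometry of a complete Ricci flat manifold, and let $p$ be a point at which $\ell=\ell_\gamma$ is positive and less than the injectivity radius. Let $c$ be the minimizing geodesic from $p$ to $\gamma p$, with unit tangent $T$. If $\ell(p)^2|\Rm(\cdot,T)T|\leq\frac12$ along $c$, then at $p$
\[
\Delta\ell^2\geq-4\ell^4\fint_c|\Rm(\cdot,T)T|^2.
\]
\end{lemma}

\begin{proof}
Parametrize $c$ on $[0,1]$ and use a parallel orthonormal frame $(E_i)$ along it. Let $Q$ be the symmetric matrix of $\Rm(\cdot,c')c'$. Then $\tr Q=0$ and $|Q|\leq\frac12$. Let $J$ be the matrix whose columns are the Jacobi fields $J_i$ with $J_i(0)=E_i(0)$ and $J_i(1)=d\gamma(E_i(0))$. Since $\gamma$ maps geodesics to geodesics, the second variation of energy has no boundary terms. Summing over $i$ gives
\[
\tfrac12\Delta\ell^2=\int_0^1\big(|J'|^2-\tr(J^TQJ)\big).
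\]
Write $J=I+P$ and $a^2=\int_0^1|J'|^2$, so that $|P|\leq a$. As $\tr Q=0$, we have $\tr(J^TQJ)=2\tr(QP)+\tr(P^TQP)$. Hence
\[
\tfrac12\Delta\ell^2\geq\tfrac12a^2-2a\int_0^1|Q|\geq-2\int_0^1|Q|^2.\qedhere
\]
\end{proof}

\begin{proposition}[Exact symmetry]\label{prop:exact}
In the situation of Proposition~\ref{prop:uniform}, the following holds for large $j$. For every $\gamma\in\Lambda_{j,0}$, we have $\ell_\gamma\equiv|\gamma|$ and $\nabla^2z_e\equiv0$, where $e=\gamma/|\gamma|$.
\end{proposition}

\begin{proof}
We drop the index $j$. Set $u=\ell_\gamma/|\gamma|$, regarded as a function on $N$, and set
\[
S=\sup_N(u^2-1).
\]
By Lemma~\ref{lem:z} and Proposition~\ref{prop:uniform}, we have $1\leq u\leq C$. By the asymptotic conditions, $u\to1$ at infinity. As $\ell_\gamma\leq3C\delta$ is small, $u$ is smooth and Lemma~\ref{lem:disp} applies at every point.

Fix $p$, and let $c$ and $T$ be as in Lemma~\ref{lem:disp}. Write $\xi=\nabla z_e$ and $w=1-|\xi|^2\geq0$. Since $z_e$ increases by $|\gamma|$ along $c$,
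\[
\fint_c\big(1-\langle T,\xi\rangle\big)=1-\frac1{u(p)}\leq S.
\]
Both $|T-\xi|^2$ and $w$ are at most $2(1-\langle T,\xi\rangle)$, because $|\xi|\leq1$. Hence
\begin{equation}\label{eq:close}
\fint_c|T-\xi|^2\leq2S,\qquad w(q)\leq2S\quad\text{for some point }q\text{ of }c.
\end{equation}

We project to $N$ and put $s=\rho(q)/2$. By \eqref{eq:bochner}, $-\Delta w=2|\nabla\xi|^2$. The second inequality in \eqref{eq:green} thus gives
\[
\fint_{B(q,s)}|\nabla\xi|^2\leq CSs^{-2}.
\]
The tensor $\nabla\xi=\nabla^2z_e$ satisfies an equation of the form $\Delta\nabla\xi=\Rm*\nabla\xi$, and $|\Rm|+s|\nabla\Rm|\leq Cs^{-2}$ on $B(q,s)$. The Caccioppoli inequality and the mean value inequality of Li and Schoen~\cite{LS}, which need no lower volume bound, give $|\nabla^2\xi|^2\leq CSs^{-4}$ on $B(q,s/2)$. This ball contains $c$.

By the Ricci identity, $|\Rm(\cdot,\cdot)\xi|\leq2|\nabla^2\xi|$. Together with \eqref{eq:close}, we obtain
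\[
\fint_c|\Rm(\cdot,T)T|^2\leq C\fint_c\big(|\nabla^2\xi|^2+|\Rm|^2|T-\xi|^2\big)\leq CS\rho(p)^{-4}.
\]
Lemma~\ref{lem:disp} now yields
\begin{equation}\label{eq:subharmonic}
\Delta u^2\geq-C|\gamma|^2S\,\rho^{-4}\qquad\text{on }N.
\end{equation}

Let $\Psi=G(\rho^{-4})$, so that $\Delta\Psi=-\rho^{-4}$. For $s'\leq\rho(p)/2$, the mean of $\rho^{-4}$ over $B(p,s')$ is at most $C\rho(p)^{-4}$. For $s'\geq\rho(p)/2$, the ball $B(p,s')$ lies in $B(o,3s')$ and has comparable volume. Proposition~\ref{prop:uniform}~iii) then bounds the mean by $C(s')^{-3}$. So $0\leq\Psi\leq C/\rho$, by \eqref{eq:green}.

By \eqref{eq:subharmonic}, the function $u^2-1-C|\gamma|^2S\Psi$ is subharmonic, and it tends to zero at infinity. The maximum principle gives
\[
S\leq C|\gamma|^2S\leq9C\delta^2S.
\]
For large $j$ this forces $S=0$. Then $u\equiv1$, and the bound on $\fint|\nabla\xi|^2$ above shows that $\nabla\xi\equiv0$.
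\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem is false. Then there is a sequence of solutions, none of them uniform, with $\kappa_j=1$ and $\delta_j\to0$. By Section~\ref{sec:horizon}, some member $(M,g,f)$ of this sequence satisfies the conclusion of Proposition~\ref{prop:exact}. We show that it is uniform.

As $\Lambda_0$ spans $\R^k$, the fields $\nabla z^\alpha$ are parallel on $\Nt$. They are orthonormal, because they are so at infinity. Since $z$ does not depend on $t$, they are tangent to $\Mt$ and to $\St$. Moreover,
\[
0=\nabla^2z^\alpha(K,K)=f\langle\nabla f,\nabla z^\alpha\rangle.
\]
Their flows therefore identify $\Mt$ isometrically with $M_0\times\R^k$, where $M_0=\Mt\cap\{z=0\}$, and $f$ is a function on $M_0$. Each $\gamma\in\Lambda_0$ acts as an isometry of $M_0$ times the translation by $\gamma$. Since $\ell_\gamma\equiv|\gamma|$, this isometry of $M_0$ is the identity. So $M=M_0\times\T$, and $(M_0,f)$ is a $3$-dimensional static vacuum system with a compact connected horizon.

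For large $r$, the submanifold $M_0$ is a graph $y=Y(x)$, because $dz=dy+O(r^{-\tau})$. In coordinates, the equation $\nabla^2z=0$ improves this to $dz=dy+O_2(r^{-\tau})$. Hence $\partial Y=O_2(r^{-\tau})$. In the coordinates $x$, the metric of $M_0$ is thus $\delta_{ij}+O_2(r^{-\tau})$, and $f=1-m/r+o_2(r^{-1})$.

We now apply the theorem of Israel and Robinson in the form of~\cite[Theorem 1.1]{CCLP}. For $n=3$, it states that a static vacuum system with these asymptotics, whose connected horizon has total scalar curvature at most $8\pi$, is the Schwarzschild system of mass $m$. The bound holds by the Gau{\ss}--Bonnet theorem. So $(M,g,f)$ is uniform, with $\kappa=\frac1{4m}$, which is the desired contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the divergence identity approach}
The identities in~\cite{CCLP} are sharp when their $T$-tensor vanishes, and this forces the level sets of $f$ to be umbilic. The level sets of a uniform black string are not umbilic, so these identities cannot characterize it directly. We use Robinson's method in two places. Lemma~\ref{lem:grad} turns an upper bound on $\scal_\Sigma$ at one point into a point near the horizon with bounded redshift. After the extra dimensions have been split off, the method identifies the remaining factor. In contrast to~\cite{AM,CCLP}, no bound on $\scal_\Sigma$ is assumed. The non-sharp bound of Theorem~\ref{thm:scal} is enough, because the Gau{\ss}--Bonnet theorem supplies the sharp one at the end.

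\subsection{Comparison with the scalar field model}
For the scalar field model of~\cite{APW}, homogeneity follows from the Poincar\'e inequality on the circle, once the linearized operator is bounded below. Proposition~\ref{prop:exact} is a geometric counterpart of this step, with the factor $|\gamma|^2$ in \eqref{eq:subharmonic} in place of the Poincar\'e constant. In the model, the lower bound is built into the potential. For the Einstein equations it corresponds to an a priori curvature estimate, which Sections~\ref{sec:rays}--\ref{sec:horizon} provide.

\subsection{Remaining questions}
Connectedness of the horizon is what carries the estimates from the neighborhood of one point to the whole horizon in Proposition~\ref{prop:diam}. We do not treat disconnected horizons. That exactly three dimensions are large enters in several places: the singular sets have dimension at most $k$, the quotient $\Sigma'/H$ is a surface, and the Gau{\ss}--Bonnet theorem applies. Finally, the fixed mass conjecture for connected horizons without bubbles is now equivalent to showing that $m/\diam\T$ is bounded among solutions with $\kappa\diam\T>\varepsilon_k$, see Remark~\ref{rem:not}.

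\end{document}
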